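# Ladders approximately solve Pandora's box problems with arbitrary inspection

Claude

*Autonomous unpublished manuscript*

## Abstract

We study cost-minimizing search among independent items, each with its own inspection protocol. An item may offer many tests, with correlated outcomes, prerequisites and different costs, and it may or may not be selectable before testing. Our only structural assumption is that running a test never removes an option or makes it more expensive. Constant-factor approximations were previously known only for particular protocols, such as nonobligatory inspection (Scully and Doval, 2024) and partial or additive inspection (Chawla et al., 2026).

We prove that every such item admits a local $e$-approximation. This gives an $e$-approximation under any matroid constraint, and an $e\beta$-approximation for any selection problem with a frugal $\beta$-approximation. The constant $e$ is optimal among policies that commit item by item, even for selecting $k$ of $N$ identical items. For any explicitly given acyclic Markov decision process, we compute the best local commitment up to a factor $1+\varepsilon$ in polynomial time. Finally, we show that the restriction on the selection problem cannot be dropped: Pandora's shortest path problem is as hard to approximate as densest $k$-subgraph with perfect completeness, up to a polynomial change in the ratio.

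## 1 Introduction

In the Pandora's box problem of Weitzman (1979), a decision maker (DM) can learn about each item in exactly one way, and an index policy is optimal. Index policies also handle inspections that follow a fixed sequence of stages (Dumitriu et al., 2003), and they combine with greedy algorithms when a set of items must be selected (Singla, 2018; Gupta et al., 2019).

This theory stops applying once an item offers a choice of actions. The problem is then a *bandit superprocess*. It is already NP-hard when the only choice is whether to inspect before selecting (Fu et al., 2023).

For that two-action case, Scully and Doval (2024) obtained a $4/3$-approximation in cost minimization. They introduced *local approximation*, a property of a single item that composes into a guarantee for many items, and suggested that far richer items should admit good local approximations. Chawla et al. (2026) extended the framework to general acyclic Markov decision processes (MDPs) and analyzed three more protocols, each by its own argument. They obtained $\sqrt2$ for partial inspection, $2$ for additive boxes, and a logarithmic bound for a "weighing scale" that compares a price with thresholds. Whether one constant covers all inspection protocols remained open.

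We show that it does, and we determine the best constant for local commitments. Call an item an *inspection item* if testing it never removes an option or raises its cost (Definition 2.1). A *committing policy* fixes in advance how each item will be explored, and afterwards decides only which item to advance.

**Theorem 1.1 (Main result).** *Consider independent inspection items and a selection problem that has a frugal $\beta$-approximation.*

1. *Some committing policy has expected cost at most $e\beta$ times that of the optimal adaptive policy. Its commitment for each item depends on that item alone.*
2. *If the items are given as explicit MDPs, a policy with ratio $(e+\varepsilon)\beta$ can be computed in time polynomial in the input size and $1/\varepsilon$.*
3. *For matroids, where $\beta=1$, no rule that commits item by item guarantees a ratio below $e$. This holds even for selecting $k$ of $N$ identical items.*

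In particular, the weighing scale problem has a constant-factor approximation. So does sequential sampling with a stop-and-select option, and so does any mixture of protocols.

Neither hypothesis can be removed. If actions can destroy options, committing policies lose an unbounded factor with two items (Proposition 6.1). If the selection problem is arbitrary, even ordinary boxes are hard. Singla (2018) asked what approximation is possible for shortest paths. We rule out a ratio of $2^{(\log N)^{1-\varepsilon}}$, assuming that 3SAT needs almost exponential time (Theorem 6.3).

### 1.1 Key ideas

Local approximation is usually stated through the cost of choosing between one item and an outside option $r$. It is hard to see from that statement how to serve all values of $r$ at once. We use the dual description. The item's *frontier* $B(q)$ is the least expected expenditure with which the item can be selected with probability $q$. A commitment is a local $\alpha$-approximation exactly when it can be interrupted so as to reach every probability $q$ at cost at most $\alpha B(q)$.

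Different points of the frontier may need unrelated testing strategies. For an inspection item, however, these strategies can be run one after another, because each can ignore what the earlier ones learned. Costs at most add, and the selection probability is at least that of the last strategy. It remains to choose which strategies to run. This is the online bidding problem, and geometrically growing budgets with a random offset lose a factor $e$.

We call a commitment with marked interruption points a *ladder*. Each rung of a ladder has an index, namely its cost per unit of selection probability. These indices play the role of reservation prices.

### 1.2 Related literature

Nonobligatory inspection has been studied by Doval (2018), Beyhaghi and Kleinberg (2019) and Fu et al. (2023), among others. Aouad et al. (2025) study two-stage inspection. For *reward* maximization under matroid constraints, constants are known for arbitrary MDPs: $1/2$ by Bowers et al. (2025) and $1-1/e$ by Chawla, Christou and Dang (2025). Both use an ex ante relaxation, and the latter authors report that their framework gives no useful bound for costs.

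The closest works are Scully and Doval (2024) and Chawla et al. (2026). Local approximation and its composition across items are their ideas. The lower bound in Section 3 is theirs too, and descends from Whittle (1980) and Brown and Smith (2013). Our simulation of frugal algorithms follows Kleinberg et al. (2016), Singla (2018) and Gupta et al. (2019). We reprove these facts in the form we need.

Randomized geometric budgets are also classical. They are used to concatenate tours by Goemans and Kleinberg (1998), and for incremental approximation by Lin et al. (2010). Chrobak et al. (2008) show that $e$ is the optimal ratio for online bidding. Our contribution is the connection between bidding and local approximation, which gives both the universal upper bound and the matching lower bound. The converse to composition (Theorem 4.6), the algorithms of Section 5, and the shortest path reduction are also new to our knowledge. Tinguely and van der Heijden (2026) reduce densest $k$-subgraph to a different probing problem.

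### 1.3 Organization

Section 2 gives the model, and Section 3 bounds the optimal cost from below. Section 4 introduces ladders and proves parts 1 and 3 of Theorem 1.1. Section 5 proves part 2. Section 6 shows why the hypotheses are needed, and Section 7 concludes. Three proofs are deferred to the appendix.

## 2 Model

**Items.** An *item* is a finite acyclic MDP with a start state and one absorbing state, called *selected*. Every other state $s$ has at least one action. Action $a$ costs $c(s,a)\ge0$ and leads to a random next state. The item's expected price is included in the cost of the action that selects it.

**Selection.** The DM has $N$ independent items and takes one action in one item at a time. We are given a nonempty upward closed family $\mathcal F\subseteq2^{[N]}$ and a terminal cost $h:\mathcal F\to\mathbb R_{\ge0}$. The DM may stop once the set $S$ of selected items is in $\mathcal F$, and then pays $h(S)$. Let $\mathrm{OPT}$ be the least expected total cost of an adaptive policy.

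A *matroid constraint* means that $\mathcal F$ consists of the spanning sets of a matroid and $h=0$. Selecting one item, $k$ items, or a spanning tree are examples.

**Definition 2.1 (Inspection item).** An inspection item has a hidden variable $\omega$ with a known, finitely supported distribution. It has finitely many *tests*, each a function of $\omega$, and finitely many *selection actions*. Its *record* is the set of tests performed so far, together with their outcomes.

The record determines which actions are available. Some action is always available, and tests are not repeated. Action $a$ at record $R$ costs $c(a,R,\omega)\ge0$. Anything learned by paying for a test counts as part of its outcome. We require:

> **(M)** Let $R\subseteq R'$ be reachable records consistent with $\omega$, and let $a$ be available at $R$. Then either $a$ is a test recorded in $R'$, or $a$ is available at $R'$ and $c(a,R',\omega)\le c(a,R,\omega)$.

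An inspection item is an item whose states are its records and whose costs are conditional expectations.

The definition covers obligatory, nonobligatory, partial and multistage inspection, additive boxes, and the weighing scale. It covers noisy samples, since the noise can be made part of $\omega$. Since there may be several selection actions, one item can also be a group of arbitrarily correlated boxes from which one is to be chosen.

**Frugal algorithms.** For weights $w\in\mathbb R_{\ge0}^N$, let
$$Z(w)=\min_{S\in\mathcal F}\Big(\sum_{n\in S}w_n+h(S)\Big).$$

**Definition 2.2 (After Singla, 2018).** A *frugal algorithm* keeps a list $H$ of the items selected so far and their weights. It gives each other item $n$ a priority $g(H,n,w_n)\in\mathbb R\cup\{\infty\}$ that is nondecreasing in $w_n$. It halts if no such item has finite priority. Otherwise it selects the item of least priority, breaking ties by item number. It is a *$\beta$-approximation* if, for every $w$, its output $S$ lies in $\mathcal F$ and satisfies $\sum_{n\in S}w_n+h(S)\le\beta Z(w)$.

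The greedy algorithm for matroids is frugal with $\beta=1$. Singla (2018) gives frugal algorithms for set cover, facility location and other problems. In statements about running time, we assume that $g$ can be evaluated efficiently.

## 3 A lower bound on the optimal cost

### 3.1 The one-item subproblem

An *attempt* is a policy for one item that may quit without selecting it. It may be randomized and history dependent. Write $q(\rho)$ for the probability that attempt $\rho$ selects the item, and $b(\rho)$ for its expected cost.

There are finitely many deterministic attempts, so the achievable pairs $(q,b)$ form a convex polygon. Its lower boundary is the **frontier**
$$B(q)=\min\{b(\rho):q(\rho)=q\},\qquad q\in[0,1].$$
The frontier is convex and piecewise linear. It is nondecreasing because $B(0)=0$ and $B\ge0$. Its **corners** are its vertices from the last one of zero cost onward:
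$$(q_0,b_0),\dots,(q_m,b_m),\qquad 0=b_0<\dots<b_m,\qquad q_0<\dots<q_m=1.$$
Each corner is attained by a deterministic attempt.

In the *one-item subproblem*, quitting costs $r\ge0$. The optimal expected cost is
$$f(r)=\min_j\{b_j+r(1-q_j)\}.\tag{1}$$

### 3.2 Surrogate prices

Define $f_s$ in the same way for the item started in state $s$, with $f_s=0$ at the selected state. Each $f_s$ is concave and eventually constant, with slopes in $[0,1]$ and $f_s(0)=0$. Its right derivative is therefore the tail function of a bounded random variable $W_s\ge0$, and
$$\mathbb E\min\{W_s,r\}=f_s(r)\qquad\text{for all }r\ge0.$$
An item's *surrogate price* $W$ is $W_s$ at its start state. Surrogate prices of different items are independent.

### 3.3 Optimal cost lower bound

**Lemma 3.1.** *Fix all coordinates of $w$ except $w_n$. Then $Z(w)$ is a constant plus $\min\{w_n,r\}$, for some $r\in[0,\infty]$.*

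*Proof.* Separating the feasible sets by whether they contain $n$ gives $Z(w)=\min\{P,Q+w_n\}$. Here $P\le\infty$ and $Q<\infty$ do not depend on $w_n$. Take $r=\max\{P-Q,0\}$. ∎

**Proposition 3.2 (Scully and Doval, 2024; Chawla et al., 2026).** *For arbitrary items, $\mathrm{OPT}\ge\mathbb E\,Z(W_1,\dots,W_N)$.*

Appendix A.1 gives a short proof.

## 4 Ladders

### 4.1 Ladders for the one-item subproblem

A *commitment* is an attempt that never quits. As in local hedging, its coins are tossed at the outset and are visible to the DM. A *committing policy* fixes a commitment for each item, and follows it whenever it advances that item.

For a commitment $\pi$, let $B^\pi$ be the frontier of the attempts that follow $\pi$ until they quit. It too is convex, nondecreasing and piecewise linear.

**Definition 4.1 (Local ratio).** The *local ratio* $\alpha(\pi)$ is the least $\alpha\ge1$ such that $B^\pi\le\alpha B$, or $\infty$ if there is none.

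Let $f^\pi$ be the analogue of (1) for $B^\pi$. By convex duality, $B^\pi\le\alpha B$ is equivalent to $f^\pi(\alpha r)\le\alpha f(r)$ for all $r\ge0$. This is the notion of local $\alpha$-approximation in Scully and Doval (2024) and Chawla et al. (2026).

**Definition 4.2 (Ladder).** A *ladder* is a commitment together with a finite nondecreasing sequence of stopping times, called *checkpoints*. The item is always selected by the last checkpoint. Let $Q_j$ be the probability that it is selected by checkpoint $j$, and let $C_j$ be the expected cost paid by then. The ladder is an *$\alpha$-ladder*, for $\alpha\ge1$, if every corner $(q,b)$ of the item has a checkpoint with
$$Q_j\ge q\qquad\text{and}\qquad C_j\le\alpha b.$$

The commitment of an $\alpha$-ladder has local ratio at most $\alpha$, because $B^\pi$ is convex and nondecreasing. The next lemma, proved in Appendix A.2, gives the converse.

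**Lemma 4.3 (Nested checkpoints).** *For any commitment $\pi$ and targets $p_0\le\dots\le p_I=1$, there are checkpoints with $Q_i\ge p_i$ and $C_i\le B^\pi(p_i)$ for all $i$. In particular, if $\alpha(\pi)<\infty$, then $\pi$ can be made into an $\alpha(\pi)$-ladder.*

**Rungs and indices.** Given a ladder, add the checkpoint $(Q,C)=(0,0)$ at the start. Keep one checkpoint for each vertex of the lower convex hull of the points $(Q_j,C_j)$, and renumber so that $0=Q_0<Q_1<\dots<Q_J=1$.

*Rung* $j$ is the part of the commitment between checkpoints $j-1$ and $j$. Its *index* is
$$u_j=\frac{C_j-C_{j-1}}{Q_j-Q_{j-1}}.$$
Indices are nonnegative and increase with $j$. A rung *succeeds* if the item is selected during it. The ladder's surrogate price $V$ is the index of the rung that succeeds when the ladder is run to the end. Since $\Pr(V=u_j)=Q_j-Q_{j-1}$,
$$\mathbb E\min\{V,r\}=\min_j\{C_j+r(1-Q_j)\}.\tag{2}$$
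Including the discarded checkpoints does not change this minimum.

### 4.2 Local approximation

**Theorem 4.4 (All inspection items admit local approximation).** *Every inspection item has an $e$-ladder.*

We prove this in Section 4.4, after showing what it implies for many items.

### 4.3 Ladders for combinatorial selection

Fix a ladder for each item and a frugal algorithm $g$. The *current index* of an unselected item is the index of its next rung. The **ladder policy** repeats the following steps.

1. Evaluate $g$ for each unselected item, using its current index as its weight. Halt if no priority is finite.
2. Run the next rung of the item with least priority, breaking ties by item number.
3. If the rung succeeds, append the item and that rung's index to $H$.

**Theorem 4.5 (Ladders compose).** *Suppose that every item has an $\alpha$-ladder and $g$ is a $\beta$-approximation. Then the expected cost of the ladder policy is at most*
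$$\beta\,\mathbb E\,Z(V_1,\dots,V_N)\le\alpha\beta\,\mathbb E\,Z(W_1,\dots,W_N)\le\alpha\beta\,\mathrm{OPT}.$$

*Proof.* Sample each ladder's complete run in advance, independently across items. Let $J_n$ be the successful rung of item $n$, so $V_n=u_{n,J_n}$.

*The policy selects what the frugal algorithm selects on $V$.* Each unselected item's current index is at most its $V_n$. When a rung succeeds, that item's current index equals its $V_n$. Replacing the other current indices by their $V$-values can only raise their priorities. So the frugal algorithm makes the same next selection. Likewise, when the policy halts, all remaining priorities under $V$ are infinite.

*The policy pays $V_n$ for each selected item, in expectation.* Let $E_{n,j}$ be the event that the policy would run rung $j$ of item $n$ if that item's first $j-1$ rungs failed. This event depends only on the other items. The rung is run exactly when $E_{n,j}$ occurs and $J_n\ge j$. Its expected contribution to the cost is therefore
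$$\Pr(E_{n,j})\,(C_{n,j}-C_{n,j-1})=u_{n,j}\Pr(E_{n,j}\text{ and }J_n=j).$$
Sum over $n$ and $j$. The expected total cost is $\mathbb E\big[\sum_{n\in S}V_n+h(S)\big]$, which is at most $\beta\,\mathbb E\,Z(V)$.

*Comparing $V$ with $W$.* By (1), (2) and Definition 4.2, each item satisfies
$$\mathbb E\min\{V,\alpha r\}\le\min_j\{\alpha b_j+\alpha r(1-q_j)\}=\mathbb E\min\{\alpha W,\alpha r\}$$
for all $r\ge0$, and also for $r=\infty$ by taking limits. By Lemma 3.1, we can replace each $V_n$ in turn by an independent $\alpha W_n$ without decreasing $\mathbb E\,Z$. Hence $\mathbb E\,Z(V)\le\mathbb E\,Z(\alpha W)\le\alpha\,\mathbb E\,Z(W)$, using $\alpha\ge1$ and $h\ge0$. Proposition 3.2 gives the last inequality. ∎

Theorems 4.4 and 4.5 prove part 1 of Theorem 1.1. They also show that, for inspection items and matroid constraints, the Whittle-type bound of Proposition 3.2 is always within a factor $e$ of the optimum.

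### 4.4 Proof of Theorem 4.4

Let $\rho_j$ be a deterministic attempt that attains the corner $(q_j,b_j)$.

**Replaying an attempt.** Suppose the item is unselected but has already been tested. To *replay* $\rho_j$, give it an empty virtual record and answer its requests as follows.

- If it requests a test in the real record, report the stored outcome for free.
- If it requests any other test, perform that test and report the outcome.
- If it takes a selection action, take that action.
- If it quits, end the replay.

The virtual record always stays inside the real one. By (M), every action we take is available and costs no more than it would at the virtual record. For each $\omega$, the virtual run is exactly the run of $\rho_j$ on an untested item.

Now replay $\rho_{j_1},\dots,\rho_{j_t}$ in order, stopping if the item is selected. Costs are nonnegative, so for each $\omega$ we pay at most the sum of the costs these attempts would pay separately. The item ends up selected whenever $\rho_{j_t}$ alone would select it. Thus
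$$\text{expected cost}\le b_{j_1}+\dots+b_{j_t},\qquad\text{selection probability}\ge q_{j_t}.\tag{3}$$

**Choosing the attempts.** Draw $U$ uniformly from $[0,1)$, and call the numbers $e^{k+U}$, for $k\in\mathbb Z$, *bids*. Keep corners $0$ and $m$. For $1\le j<m$, keep corner $j$ if $[b_j,b_{j+1})$ contains a bid.

The commitment replays the kept attempts in increasing order. It always selects the item, because $q_m=1$. Place checkpoint $j$ at the end of the first kept attempt numbered $j$ or higher, or at the time of selection if that is earlier. By (3), $Q_j\ge q_j$ for every $j$, and $C_0=0$.

**Bounding the cost.** Fix $j\ge1$. Let $x$ be the smallest bid that is at least $b_j$, and let $i\ge j$ be the first kept corner from $j$ onward. To each kept corner $\ell$ with $1\le\ell\le i$, assign the smallest bid that is at least $b_\ell$.

These bids are distinct, since for $\ell<m$ the assigned bid lies in $[b_\ell,b_{\ell+1})$. The largest is $x$, since no bid lies in $[b_j,b_i)$. By (3), the expected cost up to checkpoint $j$, given $U$, is at most
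$$x\,(1+e^{-1}+e^{-2}+\cdots)=\frac{e}{e-1}\,x.$$
Finally, $\ln(x/b_j)$ is uniform on $[0,1)$, so $\mathbb E\,x=(e-1)b_j$. Therefore $C_j\le e\,b_j$. ∎

*Remark.* With the fixed bids $2^k$, the same proof gives a deterministic $4$-ladder. Its commitment is simply a map from records to actions. So a constant bound also holds for commitments that have no memory or coins.

### 4.5 Tightness of the approximation ratio

A local approximation is sufficient for a global guarantee. We first show that it is also necessary, for arbitrary items.

**Theorem 4.6 (Local approximation is necessary).** *Let $\pi$ be a commitment for an item, and let $1\le\alpha<\alpha(\pi)$. There are $k$ and $N$ such that, when $k$ of $N$ copies of the item must be selected, every policy that follows $\pi$ on each copy costs more than $\alpha\,\mathrm{OPT}$.*

*Proof.* By continuity, there are $0<q<q'<1$ with $B^\pi(q)>\alpha B(q')$. Let $k=\lceil qN\rceil$.

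Take a policy that follows $\pi$, and suppose it selects copy $n$ with probability $p_n$. Treating the other copies as private randomness, its behavior on copy $n$ is an attempt that follows $\pi$. Since $\sum_np_n\ge k$, convexity and monotonicity bound its cost below by $\sum_nB^\pi(p_n)\ge NB^\pi(q)$.

An unrestricted policy can run an attempt attaining $(q',B(q'))$ on every copy. Fewer than $k$ copies are selected with probability exponentially small in $N$. In that event the policy finishes all copies, at cost $O(N)$. So $\mathrm{OPT}\le NB(q')+o(1)$, and the claim follows for large $N$. ∎

**Theorem 4.7 (The constant $e$ is optimal).** *For every $1\le\alpha<e$, there is an inspection item all of whose commitments have local ratio greater than $\alpha$.*

*Proof.* Fix $\lambda>1$, a positive integer $K$, and $\eta\in(0,1/2)$. The item has a hidden level $L\in\{0,\dots,K,\infty\}$ with
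$$\Pr(L\le k)=p_k:=\eta-\eta^{k+2}\qquad(-1\le k\le K).$$
For $0\le k\le K$, test $k$ costs $\lambda^k$ and is positive exactly when $L\le k$. The item may be selected at any time. Its price is $0$ if $L\le K$, and otherwise is $M=3\lambda^K/((1-\eta)\eta^{K+2})$. Running test $k$ and selecting on a positive answer shows that $B(p_k)\le\lambda^k$.

Suppose $\alpha(\pi)\le\alpha$, and fix $k\in\{0,\dots,K\}$. Some attempt following $\pi$ selects with probability $p_k$ at cost at most $\alpha\lambda^k$. Given its coins, consider its *negative run*, in which all answers are negative. This run occurs when $L=\infty$, which has probability at least $1-\eta$.

Let $a$ be the probability that the negative run ends in selection. Then $(1-\eta)aM\le3\lambda^K$, so $a\le\eta^{K+2}$.

Let $\ell$ be the highest test in the negative run, with $\ell=-1$ if there is none. If $L>\ell$, the actual run is the negative run. Writing $\theta=\Pr(\ell<k)$, we obtain
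$$\eta-\eta^{k+2}=p_k\le a+\theta p_{k-1}+(1-\theta)\eta=a+\eta-\theta\eta^{k+1}.$$
Hence $\theta\le2\eta$.

Next take the full negative run of $\pi$, and append test $K$ if it is missing. Let $T_k$ be the total cost of its tests up to and including the first one numbered $k$ or higher. Then $T_k\le\Gamma:=\sum_{i=0}^K\lambda^i$. The attempt pays at least $T_k$ when $L=\infty$ and $\ell\ge k$. Therefore
$$\alpha\lambda^k\ge(1-\eta)\,(\mathbb E\,T_k-2\eta\Gamma).\tag{4}$$

The rest is the standard lower bound for online bidding. Let $\kappa\in\{0,\dots,K\}$ be independent of the coins, with $\Pr(\kappa\ge k)=\lambda^{-k}$. Then $\mathbb E\,\lambda^\kappa=1+K(1-1/\lambda)$.

Fix the coins of $\pi$. Let $k_1<\dots<k_t=K$ be the successive maxima of its test sequence, and put $k_0=-1$. Test $k_i$ counts toward $T_\kappa$ exactly when $\kappa>k_{i-1}$. Using $x\ge e\ln x$,
$$\mathbb E_\kappa T_\kappa\ge\sum_{i=1}^t\lambda^{k_i-k_{i-1}-1}\ge\frac{e\ln\lambda}{\lambda}\,(K+1).$$
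Averaging (4) over $\kappa$ gives
$$\alpha\ge(1-\eta)\,\frac{(K+1)\,e\ln\lambda/\lambda-2\eta\Gamma}{1+K(1-1/\lambda)}.$$
Let $\eta\to0$, then $K\to\infty$, then $\lambda\to1$. The right side tends to $e$, so suitable parameters give a contradiction. ∎

Theorems 4.6 and 4.7 prove part 3 of Theorem 1.1.

## 5 Computing ladders

### 5.1 Explicit items

For any item, let $\alpha^*=\inf_\pi\alpha(\pi)$. By Lemma 4.3 and Theorems 4.5 and 4.6, this is exactly the best ratio that a commitment chosen for this item alone can guarantee under matroid constraints.

**Theorem 5.1 (Near-optimal local commitment).** *Given any item as an explicit MDP with rational data, and $\varepsilon\in(0,1)$, one can compute a $(1+\varepsilon)\alpha^*$-ladder and its indices in time polynomial in the input size and $1/\varepsilon$.*

*Proof.* Compute $B(1)$ by dynamic programming. If it is zero, a free commitment is a $1$-ladder.

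Otherwise, let $b_{\min}$ be the smallest positive action cost times the $\sigma$th power of the smallest positive transition probability, where $\sigma$ is the number of states. A deterministic attempt of positive cost has cost at least $b_{\min}$, and so does every corner of positive cost.

Set $d_0=0$ and $d_i=b_{\min}(1+\varepsilon)^{i-1}$ for $i\ge1$, ending at the first $d_I\ge B(1)$. The number $I$ is polynomial. Let $p_i$ be the largest selection probability of an attempt with cost at most $d_i$. It is computed by the usual linear program over state-action probabilities, and $p_I=1$.

We now optimize over ladders with checkpoints $0,\dots,I$. For an unselected state $s$, let $x_i(s,a)\ge0$ represent the probability of taking $a$ at $s$ between checkpoints $i-1$ and $i$. Let $z_i(s)\ge0$ represent the probability of being at $s$ at checkpoint $i$. Let $z_{-1}$ be the indicator of the start state. Minimize $\alpha\ge1$ subject to the following, for all $i$ and $s$:
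$$z_i(s)+\sum_ax_i(s,a)=z_{i-1}(s)+\sum_{s',a}x_i(s',a)\Pr(s\mid s',a),$$
$$\sum_{s'}z_i(s')\le1-p_i,\qquad\sum_{\ell\le i}\sum_{s',a}x_\ell(s',a)\,c(s',a)\le\alpha d_i.$$

For any $\pi$ of finite local ratio, Lemma 4.3 gives checkpoints with $Q_i\ge p_i$ and $C_i\le\alpha(\pi)B(p_i)\le\alpha(\pi)d_i$. Their state-action probabilities are feasible. So the optimal value is at most $\alpha^*$.

Conversely, an optimal solution defines a ladder. At state $s$ before checkpoint $i$, take action $a$ or declare the checkpoint, with probabilities proportional to $x_i(s,a)$ and $z_i(s)$. Induction over $i$ and a topological order of the states shows that this realizes the solution. The solution thus gives every $Q_i$ and $C_i$, and hence the indices.

Each corner $(q,b)$ has an $i$ with $b\le d_i\le(1+\varepsilon)b$. For this $i$, we have $Q_i\ge p_i\ge q$ and $C_i\le(1+\varepsilon)\alpha^*b$. ∎

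With Theorems 4.4 and 4.5, this proves part 2 of Theorem 1.1. The same algorithm recovers, up to $1+\varepsilon$, every better local ratio known for a special protocol, such as $4/3$ for nonobligatory inspection.

The input states need not be full records. For a weighing scale with $m$ possible prices, the $O(m^2)$ intervals of remaining prices suffice. Skipping comparisons whose answers are already implied preserves both the frontier and the guarantee of Theorem 4.4. For a fixed number of kinds of conditionally i.i.d. binary samples, the outcome counts suffice.

### 5.2 Succinct items

An item with many tests may have exponentially many records. Under matroid constraints, it is then enough to solve the one-item problem approximately, by any method.

**Proposition 5.2 (Reduction to one item).** *Consider inspection items under a matroid constraint, and let $\gamma\ge1$. Suppose that for each item we are given attempts $\rho_0,\dots,\rho_m$ and numbers $\hat q_0\le\dots\le\hat q_m=1$ and $0=\hat b_0<\dots<\hat b_m$ such that:*

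- *$q(\rho_j)\ge\hat q_j$ and $b(\rho_j)\le\hat b_j$ for every $j$;*
- *every corner $(q,b)$ has a $j$ with $\hat q_j\ge q$ and $\hat b_j\le\gamma b$.*

*Then a ladder policy built only from these attempts and numbers costs at most $e\gamma\,\mathrm{OPT}$.*

The proof is in Appendix A.3.

## 6 Limits of the approach

### 6.1 Irreversible actions

**Proposition 6.1.** *Without (M), the best committing policy can be arbitrarily worse than $\mathrm{OPT}$, even for selecting one of two items.*

*Proof.* We adapt the type of example used for adaptivity gaps by Wang et al. (2022). Let $\delta>0$ be small. Item 1 reveals its price for free. The price is $\delta^{-3}$ with probability $\delta^2$, and $1$ otherwise. Item 2 offers one free, irrevocable choice. One option is the sure price $1/\delta$. The other reveals a price that is $\delta^{-3}$ with probability $\delta$, and $0$ otherwise.

An adaptive policy looks at item 1, and takes the lottery exactly when it sees price $1$. This costs at most $2\delta$. A commitment to the sure price always pays at least $1$. A commitment to the lottery pays $\delta^{-3}$ with probability $\delta^3$. So every committing policy costs at least $1$. ∎

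### 6.2 Pandora's shortest path problem

Here the items are ordinary boxes on the $N$ edges of a graph, and the selected edges must contain an $s$–$t$ path. The results below hold for directed and undirected graphs, and for obligatory and nonobligatory inspection.

**Lemma 6.2.** *There is a constant $\theta_0>0$ with the following property. Given a graph $G$, an integer $K\le|V(G)|$, and a rational $\theta\in(0,\theta_0]$ with $\theta^3K^2\ge1$, one can construct in polynomial time a shortest path instance such that:*

1. *if $G$ has a $K$-clique, then $\mathrm{OPT}\le3K$;*
2. *if every $K$ vertices of $G$ span at most $\theta^3K^2/2$ edges, then $\mathrm{OPT}\ge3K/(16\theta)$.*

*Proof.* Put $\Lambda=K/\theta$ and $p=1/(4\theta^3K^2)\le1/4$. Create vertices $s$ and $t$, and two *copies* $v^L,v^R$ of each vertex $v$ of $G$. There are three kinds of edges.

- The *outer* edges $sv^L$ and $v^Rt$ cost $1$ to inspect. Each is good with probability $\theta$.
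- For each ordered adjacent pair $(u,v)$, the *middle* edge $u^Lv^R$ costs $pK$ to inspect. It is good with probability $p$.
- The *fallback* edge $st$ is free to inspect and has price $\Lambda$.

Good edges have price $0$. The other outer and middle edges have price $2\Lambda$. In the directed version, edges point from $s$ toward $t$.

*Case 1.* Choose two disjoint sets of $\lfloor K/2\rfloor$ clique vertices. Inspect the left outer edges of one set and the right outer edges of the other, at cost at most $K$. By a Chernoff bound, both sides have at least $\theta K/5$ good edges, except with probability $2e^{-\theta K/20}$.

Next inspect middle edges joining good outer edges, until one is good. This costs at most $K$ in expectation. Given the event above, it fails with probability at most $e^{-p\theta^2K^2/25}=e^{-1/(100\theta)}$.

Since $\theta K\ge\theta^{-1/2}$, the total failure probability is at most $\theta$ when $\theta_0$ is small enough. Using the fallback edge on failure adds at most $\theta\Lambda=K$.

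*Case 2.* Fix a policy. Let $X$ be its expected total cost and $I\le X$ its expected inspection cost. In expectation it finds at most $\theta I$ good outer edges and at most $I/K$ good middle edges.

Call a copy *touched* once it is an endpoint of an inspected good edge. Since $1/K\le\theta$, each unit of inspection cost touches at most $2\theta$ copies in expectation. So more than $K$ copies are touched with probability at most $2\theta I/K$.

Suppose the policy finds an $s$–$t$ path of inspected good edges while touching at most $K$ copies. Consider the edge of this path that was inspected last.

- If it is an outer edge, its copy was already an endpoint of a good middle edge. The expected number of outer inspections of this kind is at most $2I/K$. Each is good with probability $\theta$. So this case has probability at most $2\theta I/K$.
- If it is a middle edge, both its endpoints were already touched. Count the inspections of such edges made while at most $K$ copies are touched. The touched set only grows, so these edges all lie within one set of at most $K$ copies. There are therefore at most $\theta^3K^2$ of them. Each is good with probability $p$. So this case has probability at most $1/4$.

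Thus the policy finds a good path with probability at most $1/4+4\theta I/K$. Otherwise it must select the fallback edge, a bad edge, or an uninspected edge. Each has conditional expected price at least $\Lambda$. Hence
$$X\ge I+\Lambda\Big(\frac34-\frac{4\theta I}{K}\Big)=\frac{3\Lambda}{4}-3I\ge\frac{3\Lambda}{4}-3X,$$
which gives $X\ge3\Lambda/16$. ∎

The *Almost-Exponential Time Hypothesis* (Almost-ETH) says that, for every $\gamma>0$, 3SAT on $n$ variables cannot be decided in time $O(2^{n^{1-\gamma}})$. We use the following theorem of Manurangsi (2026, Theorem 1). Assume Almost-ETH and fix $\varepsilon'\in(0,1)$. Given a $\nu$-vertex graph and an integer $K$, no polynomial-time algorithm distinguishes these two cases:

- the graph has a $K$-clique;
- every $K$ vertices span at most $\delta\binom K2$ edges, where $\delta=2^{-(\log\nu)^{1-\varepsilon'}}$.

**Theorem 6.3 (Shortest paths are hard).** *Assume Almost-ETH and fix $\varepsilon\in(0,1)$. The optimal cost of Pandora's shortest path problem cannot be approximated within $2^{(\log N)^{1-\varepsilon}}$ in polynomial time. If Almost-ETH holds against randomized algorithms, no polynomial-time policy achieves this ratio. The same holds for minimum-cost bipartite perfect matching and minimum-cost arborescence.*

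*Proof.* Take $\varepsilon'<\varepsilon$ and $1/\theta=\lfloor\delta^{-1/3}\rfloor$, so that $\theta^3\ge\delta$. If $\theta^3K^2<1$, the graph in the second case has no edges, and the cases are easy to distinguish. Otherwise Lemma 6.2 gives $N=O(\nu^2)$ edges and a gap of $1/(16\theta)$. For large $\nu$, this gap exceeds any constant multiple of $2^{(\log N)^{1-\varepsilon}}$.

All costs in the instance are polynomially bounded, so a policy's expected cost can be estimated by simulation. A good polynomial-time policy would thus give a randomized distinguisher. Manurangsi's reduction is deterministic, so this contradicts the randomized hypothesis.

For the last claim, start from the directed instance, which is acyclic. For arborescences rooted at $s$, add free arcs from $t$ to every copy. For matchings, split each copy $x$ into $x_{\rm in}$ and $x_{\rm out}$, joined by a free edge. Replace each arc $xy$ by the edge $x_{\rm out}y_{\rm in}$, where $s=s_{\rm out}$ and $t=t_{\rm in}$. In both constructions, a set of original arcs together with the free edges is feasible exactly when those arcs contain an $s$–$t$ path. ∎

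## 7 Conclusion and discussion

Local approximation gives a constant-factor guarantee for every inspection protocol that preserves options. The best universal constant is $e$, and the best local commitment for an explicit item can be approximated arbitrarily well by linear programming.

Two questions remain. First, our lower bound of $e$ applies to commitments chosen item by item. We do not know the worst-case ratio when commitments may depend on the whole instance, although Theorem 1.1 bounds it by $e$ for matroids. Second, Theorem 6.3 leaves open whether shortest paths are hard to approximate within a polynomial factor.

## A Deferred proofs

### A.1 Proof of Proposition 3.2

For a vector of item states, define $\Phi(s_1,\dots,s_N)=\mathbb E\,Z(W_{s_1},\dots,W_{s_N})$, with independent surrogate prices.

Suppose the DM takes action $a$ at state $s$ of item $n$, leading to a random state $s'$. This action is also allowed in the one-item subproblem. So $f_s(r)\le c(s,a)+\mathbb E\,f_{s'}(r)$ for all $r\in[0,\infty]$. Condition on the other items' surrogate prices and apply Lemma 3.1. It follows that the action decreases $\Phi$ by at most $c(s,a)$ in expectation.

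When the DM stops with selected set $S$, the items in $S$ have surrogate price zero, so $\Phi\le h(S)$. The number of actions is bounded. Summing over them shows that the expected total cost is at least the initial value of $\Phi$. ∎

### A.2 Proof of Lemma 4.3

This is the usual Gittins index argument (see Dumitriu et al., 2003). The commitment is a finite mixture of deterministic commitments. We may therefore view the committed item as a finite acyclic Markov chain, whose free first step draws the deterministic commitment and whose states record the history.

Let $f^\pi_s$ be its one-item value function at state $s$. The function
$$r\mapsto r-c(s)-\mathbb E\,f^\pi_{s'}(r)$$
is continuous, nondecreasing and unbounded. So continuing at $s$ is optimal exactly when $r$ is at least some threshold $\gamma_s$. The rule "quit at the first state with $\gamma_s>r$" is optimal for outside option $r$. Its quitting time is nondecreasing in $r$.

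Each corner of $B^\pi$ uniquely minimizes $b+r(1-q)$ among achievable pairs for some $r>0$, and these values of $r$ increase along the corners. Thus the corners are attained by nested rules.

For a target at or below the first corner, use that corner's rule. For a target a fraction $t$ of the way from one corner to the next, use the later rule if $U<t$ and the earlier rule otherwise. Here $U$ is one uniform variable shared by all targets. The resulting rules are nested and have the required probabilities and costs. ∎

### A.3 Proof of Proposition 5.2

Apply the construction of Section 4.4 to the given attempts, with $\hat b_j$ in place of $b_j$ and with the attempts' coins tossed in advance. Its checkpoints satisfy $Q_j\ge\hat q_j$ and $C_j\le e\hat b_j$.

Form rungs and indices from the *nominal* points $(\hat q_j,e\hat b_j)$. Write $(\hat Q_j,\hat C_j)$ for the nominal points retained. Let $\hat V$ equal the index of rung $j$ with probability $\hat Q_j-\hat Q_{j-1}$, independently across items. The last step in the proof of Theorem 4.5 gives $\mathbb E\,Z(\hat V)\le e\gamma\,\mathrm{OPT}$.

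Run the ladder policy with the matroid greedy algorithm. It visits all rungs in order of index, breaking ties by item number, and skips a rung if its item is spanned by the selected items.

Sample the complete ladders in advance. At any point, the selected items have the same span as all the items whose successful rungs came earlier in the order. Let $a_{n,j}$ be the probability that item $n$ is not spanned by the other items whose successful rungs precede its rung $j$. By independence, the expected cost is
$$\sum_{n,j}a_{n,j}\,(C_{n,j}-C_{n,j-1}).$$

For each $n$, the sequence $a_{n,j}$ is nonincreasing in $j$. Summation by parts therefore shows that replacing $C$ by $\hat C\ge C$ can only increase this expression.

Let $\hat a_{n,j}$ be the same probability under the nominal selection probabilities. Since $Q\ge\hat Q$, each other item is at least as likely to succeed early as it is nominally. Hence $a_{n,j}\le\hat a_{n,j}$, and the expected cost is at most
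$$\sum_{n,j}\hat a_{n,j}\,(\hat C_{n,j}-\hat C_{n,j-1})=\sum_{n,j}\hat a_{n,j}\,u_{n,j}\,(\hat Q_{n,j}-\hat Q_{n,j-1}).$$
The right side is the expected weight of the greedy basis under $\hat V$, which is $\mathbb E\,Z(\hat V)$. ∎
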